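\documentclass[10pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[bookmarks]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\d{\partial}
\def\one{\mathbf{1}}
\def\fm{\mathfrak{m}}
\def\tilde{\widetilde}
\def\hat{\widehat}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\lk{\operatorname{lk}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\begin{document}

\title[Links with smoothly minimal Alexander polynomial]
{Links whose Alexander polynomial is minimal in their smooth concordance class}
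\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the links with unknotted components which are topologically concordant to the Hopf link. We show that each nontrivial Alexander polynomial of such a link is realized by infinitely many of them, pairwise smoothly non-concordant, for which it divides the Alexander polynomial of every smoothly concordant link. There is an analogous result in every topological concordance class of knots or links. We also show that all primary parts of the smooth concordance group of topologically slice knots have infinite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

By the work of Freedman \cite{FQ90}, a knot with Alexander polynomial one is topologically slice. Davis \cite{Dav06} proved the counterpart for two components: a link with Alexander polynomial one is topologically concordant to the Hopf link. Both statements fail in the smooth category \cite{CG88,CKRS12,DR17}. The theorems of Freedman and Davis do not account for the whole difference between the two categories. Hedden, Livingston and Ruberman \cite{HLR12} found topologically slice knots whose smooth concordance classes contain no knot with Alexander polynomial one. Kim, Krcatovich and Park \cite{KKP19} found infinitely many links with unknotted components, topologically concordant to the Hopf link, whose smooth concordance classes contain no link with Alexander polynomial one.

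One may ask for more, namely which polynomials do occur in such a class. Cha and Ruberman \cite{CR12} constructed links for which a prescribed finite set of polynomials is excluded for one component. The strongest result we know of is due to Cha \cite{Cha21}. For $\lambda=(n+1)t-n$ with $n\geq 1$, he gave infinitely many topologically slice knots with Alexander polynomial $\lambda(t)\lambda(t^{-1})$, no nontrivial linear combination of which is smoothly concordant to a knot with Alexander polynomial prime to~$\lambda$. He asked what happens for other~$\lambda$. In this paper we show that any polynomial allowed by the classical restrictions can be forced, with multiplicities, on an entire smooth concordance class. We write $\bar f$ for the polynomial obtained from $f$ by inverting the variables, and $\doteq$ for equality up to a unit.

\begin{theoremalpha}\label{theorem:A}
Let $f\in\Z[s^{\pm1},t^{\pm1}]$ be a non-unit such that $f(s,1)$ and $f(1,t)$ are units. There are infinitely many, pairwise smoothly non-concordant, $2$-component links $L$ with the following properties.
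\begin{enumerate}
\item $L$ has unknotted components and is topologically concordant to the Hopf link.
\item $\Delta_L\doteq f\bar f$, and $f\bar f$ divides $\Delta_{L'}$ for every link $L'$ smoothly concordant to~$L$.
\end{enumerate}
More precisely, the Alexander polynomials of the links smoothly concordant to $L$ are exactly the polynomials $f\bar f g\bar g$ with $g(1,1)=\pm1$.
\end{theoremalpha}

Any one choice of $f$, for instance $f=1+(s-1)(t-1)$, gives the main theorem of \cite{KKP19}. The range of $f$ cannot be enlarged. Indeed, the Fox--Milnor condition for links \cite{Kaw78,Nak78} and the Torres condition \cite{Tor53} show that a link satisfying (1) has $\Delta_L\doteq f\bar f$ with $f(s,1)$ and $f(1,t)$ units. The set of polynomials in the last sentence is also as small as possible, since $g\bar g\Delta_L$ always occurs in the smooth concordance class of $L$ (Lemma~\ref{lemma:realization}).

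Theorem~\ref{theorem:A} is a case of a statement about arbitrary links, including knots. In general $\Delta_L$ denotes the order of the torsion submodule of the Alexander module of~$L$. This is the usual multivariable Alexander polynomial whenever the latter is nonzero. Put $\one=(1,\ldots,1)$.

\begin{theoremalpha}\label{theorem:B}
For every link $R$ there is a link $L$ with the following properties.
\begin{enumerate}
\item $L$ is topologically concordant to $R$, and has the same Alexander module and the same proper sublinks as~$R$.
\item The Alexander polynomials of the links smoothly concordant to $L$ are exactly the polynomials $g\bar g\Delta_R$ with $g(\one)=\pm1$.
\end{enumerate}
If $\Delta_R$ has a non-unit factor $\lambda$ with $\lambda(\one)=\pm1$, there are infinitely many such links which are pairwise smoothly non-concordant.
\end{theoremalpha}

Thus the divisibility of Alexander polynomials which holds for ribbon concordances starting at a link \cite{Gil84,FP20} holds for all smooth concordances starting at~$L$. Our method also extends \cite[Theorem~B]{Cha21} to every irreducible polynomial.

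\begin{theoremalpha}\label{theorem:C}
Let $\lambda\in\Z[t^{\pm1}]$ be irreducible with $\lambda(1)=\pm1$. There are topologically slice knots $K_1,K_2,\ldots$ with Alexander polynomial $\lambda\bar\lambda$ such that no nontrivial linear combination of them is smoothly concordant to a knot whose Alexander polynomial is prime to~$\lambda$.
\end{theoremalpha}

In the notation of \cite{Cha21}, the primary parts $\mathcal T_\lambda/\Delta$ and $\mathcal T/\mathcal T^\lambda$ therefore have infinite rank for all~$\lambda$. This answers \cite[Question~1.1(3)]{Cha21}. We do not settle the other parts of that question, which ask whether the primary parts give a direct sum decomposition.

Our examples are satellites of $R$ along curves which nearly generate its Alexander module. The companions are multiples of the topologically slice knot
\[J=D\#D\#D,\]
where $D$ is an untwisted Whitehead double of the right-handed trefoil, with the clasp specified in Section~\ref{section:diagram}. The papers \cite{HLR12,CR12,KKP19,Cha21} use Heegaard Floer correction terms of branched covers of prime power degree. We use instead Furuta's $10/8$ theorem \cite{Fur01}, which applies to covers of any degree and tolerates errors in the Betti numbers. The proof has two parts. The first is an obstruction, Theorem~\ref{theorem:obstruction}, obtained from large metabelian covers of a concordance exterior. The second is the following input to that obstruction. Here $\Sigma_q(K)$ is the $q$-fold cyclic branched cover of a knot~$K$.

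\begin{theoremalpha}\label{theorem:D}
For every odd $q\geq5$, the homology sphere $\Sigma_q(J)$ bounds a smooth spin $4$-manifold with $b_2=19q+3$ and signature $16q$.
\end{theoremalpha}

The point is that $19q+3<\frac{10}{8}\cdot16q$. Each time a cover unwraps a copy of $J$, it gains a definite amount against the $10/8$ inequality, while all other contributions are bounded in terms of $R$ and the satellite curves.

Several ideas come from earlier work. The $10/8$ theorem was used as a slicing obstruction by Donald and Vafaee \cite{DV16}; see also \cite{KMT21,MMP24}. Extending metabelian covers over a concordance goes back to Casson and Gordon \cite{CG86}. Choosing companions large enough to beat a universal bound for the pattern is the strategy of Cochran and Teichner \cite{CT07}. Infinitely many covers of one knot are used in \cite{CK21,Cha21}, and Kang, Park and Taniguchi \cite{KPT26} recently applied Seiberg--Witten theory asymptotically to cyclic covers in order to study $\tilde H$-cobordism.

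In Section~\ref{section:obstruction} we construct the links and derive the obstruction, assuming Theorem~\ref{theorem:D}. Section~\ref{section:fillings} contains the proof of Theorem~\ref{theorem:D}, which is independent of the rest. Theorems~\ref{theorem:A}, \ref{theorem:B} and~\ref{theorem:C} are proved in Section~\ref{section:proofs}.

\section{An obstruction from finite covers}\label{section:obstruction}

Links are ordered and oriented, and lie in~$S^3$. Manifolds are compact, oriented and smooth, but need not be connected.

\subsection{Alexander modules of links and concordances}

Let $\Lambda=\Z[t_1^{\pm1},\ldots,t_m^{\pm1}]$ and $T^m=\R^m/\Z^m$. For a space with a map to $T^m$, homology with coefficients in $\Lambda$ means the homology of the induced $\Z^m$-cover. The exterior $E_L$ of an $m$-component link has such a map, given by linking numbers, and so does the exterior of a concordance. Put
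\[A(L)=H_1(E_L;\Lambda),\qquad \hat A(L)=H_1(E_L,\d E_L;\Lambda),\]
and let $TA(L)$ be the torsion submodule of the Alexander module~$A(L)$.

We say that a statement about $\Lambda$-modules holds \emph{at} a prime ideal if it holds after localizing there. If $\lambda\in\Lambda$ is irreducible, $\Lambda_{(\lambda)}$ is a discrete valuation ring, and $\ell_\lambda(M)$ denotes the length of a module $M$ at~$\lambda$. By definition, the multiplicity of $\lambda$ in $\Delta_L$ is $\ell_\lambda(TA(L))$. We call an irreducible $\lambda$ \emph{knot-like} if $\lambda(\one)=\pm1$.

Let $\tau=\prod_i(t_i-1)$. The homology of the $i$th boundary torus of $E_L$ is annihilated by $t_i-1$. So $H_*(\d E_L;\Lambda)=0$ and $A(L)=\hat A(L)$ at every prime ideal not containing $\tau$, and in particular at every knot-like~$\lambda$.

In the next two lemmas, $X$ is the exterior of a smooth concordance from $L$ to $L'$, and
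\[\iota\colon A(L)\to H_1(X;\Lambda),\qquad \rho\colon A(L)\to H_1(X,E_{L'};\Lambda)\]
are induced by inclusion. Both lemmas are standard.

\begin{lemma}\label{lemma:torsion}
The modules $H_*(X,E_L;\Lambda)$ and $H_*(X,E_{L'};\Lambda)$ are torsion, and they vanish at every irreducible $\lambda$ which is not knot-like.
\end{lemma}
\begin{proof}
Each pair has trivial integral homology. Lift a contraction of its cellular chain complex over $\Z$ to a map $h$ over~$\Lambda$. Then $\psi=\d h+h\d$ is a null-homotopic chain map, and $\delta=\det\psi$ satisfies $\delta(\one)=1$. By the Cayley--Hamilton theorem, $\delta$ annihilates the homology. All irreducible factors of $\delta$ are knot-like.
\end{proof}

\begin{lemma}\label{lemma:duality}
If $\lambda$ is knot-like, then $\ell_\lambda(\Ker\iota)=\ell_{\bar\lambda}\bigl(\rho(TA(L))\bigr)$.
\end{lemma}
\begin{proof}
The kernel of $\iota$ is the image of $H_2(X,E_L;\Lambda)\to A(L)$. Let $\d_+X$ be the closure of $\d X\setminus E_L$, which deformation retracts to~$E_{L'}$. Up to sign and the involution of $\Lambda$, Poincar\'e duality identifies this boundary map with the restriction map
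\[H^2(X,\d_+X;\Lambda)\to H^2(E_L,\d E_L;\Lambda).\]
Localize the restriction map at $\bar\lambda$, and write $O=\Lambda_{(\bar\lambda)}$. By Lemma~\ref{lemma:torsion} and the universal coefficient theorem, it is the composition
\[\Ext^1_O\bigl(H_1(X,E_{L'};O),O\bigr)\xrightarrow{\ \rho^*\ }\Ext^1_O\bigl(TA(L)\otimes O,O\bigr)\hookrightarrow H^2(E_L,\d E_L;O).\]
On finitely generated torsion $O$-modules, $\Ext^1_O(-,O)$ is exact and preserves length. The formula follows.
\end{proof}

We will also use the Fox--Milnor condition for links.

\begin{theorem}[Kawauchi \cite{Kaw78}; see also \cite{Nak78}]\label{theorem:FM}
If $L$ and $L'$ are concordant, then $f_1\bar f_1\Delta_L\doteq f_2\bar f_2\Delta_{L'}$ for some $f_1,f_2\in\Lambda$ with $f_1(\one)=f_2(\one)=1$.
\end{theorem}

\subsection{The links $L_k$}\label{section:links}

Consider finitely many vertical strings in $D^2\times[0,1]$, with meridians $x_0,x_1,\ldots$. A word $w$ in the $x_i$ is represented by a loop in the punctured disk. The graph of this loop is an arc $\beta_w$ running from the bottom to the top of the cylinder. Suppose that $w$ becomes trivial when $x_i$ is set equal to~$1$. Then, once the $i$th string is deleted, $\beta_w$ is isotopic to a vertical arc, relative to its endpoints and in the complement of the other strings.

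\begin{lemma}\label{lemma:curves}
For every $m$-component link $R$ there is a link $\eta=\eta_1\sqcup\cdots\sqcup\eta_r$ in $E_R$, with null-homologous components, such that:
\begin{enumerate}
\item the classes of lifts of the $\eta_i$ generate $\tau A(R)$;
\item if any one component of $R$ is deleted, $\eta$ becomes an unlink which is split from the remaining components.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent generators of $A(R)$ by disjoint null-homologous curves $\alpha_1,\ldots,\alpha_r$. Take a cylinder with $m+1$ strings and remove a neighborhood of the $0$th string, leaving a solid torus with core~$x_0$. For each $i$, embed this solid torus in $S^3$ as a neighborhood of the union of $\alpha_i$ and arcs joining $\alpha_i$ to the components of~$R$. We do this so that $x_0$ maps to $\alpha_i$, so that $R$ meets the image in the $m$ remaining strings, one on each component, and so that the $r$ images are disjoint.

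Let $\eta_i$ be the image of $\beta_w$, closed up by a vertical arc, where $w=[\cdots[[x_0,x_1],x_2],\ldots,x_m]$. Its class in $A(R)$ is $\tau[\alpha_i]$ up to a unit. If a component of $R$ is deleted, then $\eta_i$ can be shrunk to a small unknot inside its own solid torus.
\end{proof}

\begin{definition}\label{definition:links}
Fix $R$ and $\eta$ as in Lemma~\ref{lemma:curves}. For $k\geq1$, let $kJ$ be the connected sum of $k$ copies of~$J$. Replace a tubular neighborhood $\nu(\eta_i)$ of each $\eta_i$ with the exterior $E_{kJ}$, gluing the meridian of $kJ$ to the $0$-framed longitude of $\eta_i$ and the longitude of $kJ$ to the meridian of~$\eta_i$. Since $\eta$ is an unlink, the result is~$S^3$. Let $L_k$ be the image of~$R$.
\end{definition}

The following are familiar properties of the satellite construction; compare \cite{CFP14}.

\begin{lemma}\label{lemma:satellite}
The link $L_k$ is topologically concordant to $R$ and has the same proper sublinks. There is a degree one map $E_{L_k}\to E_R$ which induces isomorphisms $A(L_k)\cong A(R)$ and $\hat A(L_k)\cong\hat A(R)$.
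\end{lemma}
\begin{proof}
The knot $kJ$ has Alexander polynomial one, so it is topologically concordant to the unknot \cite{FQ90}. Applying the satellite construction to this concordance gives a topological concordance from $L_k$ to~$R$. Proper sublinks are unchanged by Lemma~\ref{lemma:curves}(2). The degree one map is the identity outside the copies of $E_{kJ}$, and maps each of these to $\nu(\eta_i)$ by a homology equivalence. As $\eta_i$ is null-homologous, these pieces lift to the $\Z^m$-covers. The Mayer--Vietoris sequence gives the isomorphisms.
\end{proof}

\subsection{Metabelian covers and their Betti numbers}

For a finite complex $P$ with a map to $T^m$, let $P[n]$ be the induced $(\Z/n)^m$-cover. Let $P_0$ be a subcomplex with $H_0(P,P_0;\Lambda)=0$, and let
\[\varphi\colon H_1(P,P_0;\Lambda)\to Q\]
be a homomorphism to a finite $\Lambda$-module. Suppose that every $t_i^n$ acts trivially on~$Q$. The group $H_1(P[n],P_0[n];\Z)$ is the quotient of $H_1(P,P_0;\Lambda)$ by the ideal $(t_1^n-1,\ldots,t_m^n-1)$. Hence $\varphi$ gives a class in $H^1(P[n],P_0[n];Q)$, and so a principal $Q$-bundle
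\[P[n,\varphi]\to P[n]\]
which is trivial over~$P_0[n]$. The space $P[n,\varphi]$ covers $P$ with degree $|Q|n^m$. This construction is natural for maps of pairs.

\begin{lemma}\label{lemma:betti}
If the order of $Q$ is a power of a prime $q$, then, as $n\to\infty$,
\[b_i(P[n,\varphi])\leq|Q|\,n^m\bigl(\dim H_i(P;\F_q)+O(1/n)\bigr).\]
\end{lemma}
\begin{proof}
The group ring $\F_q[Q]$ has a filtration with $|Q|$ quotients, each isomorphic to the trivial module~$\F_q$. Therefore
\[b_i(P[n,\varphi])\leq\dim H_i(P[n,\varphi];\F_q)\leq|Q|\dim H_i(P[n];\F_q),\]
as in \cite{Gil81}. It now suffices to show that if a cellular boundary map of $P$ has rank $u$ over $\F_q$, then the corresponding map for $P[n]$ has rank at least $un^m-O(n^{m-1})$.

The boundary matrix over $\F_q[\Z^m]$ has a $u\times u$ submatrix with determinant $\delta\neq0$. Over $\F_q[(\Z/n)^m]$, the image of this submatrix contains all multiples of $\delta$ in the free module of rank~$u$. Multiplying by a monomial, we may assume that $\delta$ is a polynomial, of degree at most $v$ in each variable. Multiplication by $\delta$ in $\F_q[(\Z/n)^m]$ is injective on polynomials of degree less than $n-v$ in each variable. So the rank is at least $u(n-v)^m$.
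\end{proof}

\subsection{The obstruction}

For a $4$-manifold $U$ with signature $\sigma(U)$, put
\[e(U)=b_2(U)-\tfrac54\sigma(U).\]
Note that $e(\pm U)\leq\frac94b_2(U)$.

\begin{theorem}[Furuta \cite{Fur01}, Donaldson \cite{Don87}]\label{theorem:furuta}
If $W$ is a closed smooth spin $4$-manifold, then $e(W)\geq0$.
\end{theorem}

Furuta's theorem covers the components with indefinite form. Donaldson's theorem shows that a component with definite form has $b_2=0$.

\begin{lemma}\label{lemma:gluing}
If $U$ is obtained by gluing $U_1$ and $U_2$ along a codimension zero submanifold $F$ of their boundaries, then $e(U)\leq e(U_1)+e(U_2)+3b_1(F)$.
\end{lemma}
\begin{proof}
With rational coefficients, the image of $H_2(U_1)\oplus H_2(U_2)$ in $H_2(U)$ has codimension at most $b_1(F)$. The intersection form on this image has signature $\sigma(U_1)+\sigma(U_2)$. Passing to the whole of $H_2(U)$ changes both the dimension and the signature by at most $b_1(F)$.
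\end{proof}

A maximal ideal $\fm\subset\Lambda$ is \emph{admissible} if it does not contain~$6\tau$. In that case $\Lambda/\fm$ is a finite field of characteristic at least~$5$, and $\bar\fm$ is also admissible. Every knot-like $\lambda$ lies in an admissible ideal, because $\lambda$ does not divide $6\tau$ and $\Lambda$ is a Jacobson ring.

Exteriors of links and concordances carry the spin structures restricted from $S^3$ and $S^3\times[0,1]$, and covers carry the pulled back spin structures. Let
\[Y_L=\d(E_L\times[0,1])=E_L\cup-E_L\]
be the double of $E_L$, with the induced spin structure and map to~$T^m$. By excision $H_1(Y_L,-E_L;\Lambda)=\hat A(L)$. So a homomorphism $\varphi\colon\hat A(L)\to Q$ determines covers $Y_L[n,\varphi]$, for which the $Q$-bundle is trivial over the second half.

\begin{lemma}\label{lemma:filling}
Let $\fm$ be admissible, and let $\Lambda/\fm$ have characteristic $q$ and order $a+1$. There is a constant $C_0$, depending only on $R$, $\eta$ and $\fm$, with the following property. Let $Q$ be a finite $\Lambda$-module of $q$-power order, and let $\varphi\colon\hat A(L_k)\to Q$ be a nonzero homomorphism whose image is annihilated by~$\fm$. Let $n$ be a multiple of $a$ such that every $t_i^n$ acts trivially on $Q$, and put $d=4|Q|n^m$. Then the disjoint union of four copies of $Y_{L_k}[n,\varphi]$ is the spin boundary of a spin $4$-manifold $U$ with
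\[e(U)\leq\bigl(C_0-\tfrac25k\bigr)d\qquad\text{and}\qquad e(-U)\leq(C_0+40rk)d.\]
\end{lemma}
\begin{proof}
Identify $\hat A(L_k)$ with $\hat A(R)$. Let $\tilde Y_R$ and $\tilde Y$ be the disjoint unions of four copies of $Y_R[n,\varphi]$ and of $Y_{L_k}[n,\varphi]$, respectively. Both are covers of degree~$d$.

\emph{Step 1: a filling of $\tilde Y_R$.} Let $V=\hat A(R)/\Ker\varphi$, with projection $\pi\colon\hat A(R)\to V$. Since $V$ is a quotient of the finite module $\hat A(R)/\fm\hat A(R)$, there are only finitely many possibilities for~$\pi$. Every $t_i^a$ acts trivially on $V$, so the spin manifold $Y_R[a,\pi]$ is defined. Its map to the torus $\R^m/a\Z^m$ factors through $E_R[a]$, and $H_3(E_R[a])=0$. Thus its fundamental class maps to zero.

The spin bordism groups of a point in dimensions $1$, $2$ and $3$ are $\Z/2$, $\Z/2$ and~$0$. By the Atiyah--Hirzebruch spectral sequence, four copies of $Y_R[a,\pi]$ bound a spin $4$-manifold $W_\pi$ over $\R^m/a\Z^m$. Fix a triangulated $W_\pi$ for each $\pi$, and let $C_1$ be the largest number of $2$-simplices in any of them.

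Pull $W_\pi$ back to $\R^m/n\Z^m$, and let $U_0$ be the union of $|Q|/|V|$ copies of the result. As $Y_R[n,\varphi]$ consists of $|Q|/|V|$ copies of $Y_R[n,\pi]$, we have
\[\d U_0=\tilde Y_R\qquad\text{and}\qquad b_2(U_0)\leq C_1d.\]

\emph{Step 2: the lifts of $\eta$.} Each half of $Y_R$ contains a copy of $\nu(\eta)$. The preimage of these two copies in $\tilde Y_R$ consists of at most $2rd$ solid tori. Those over the second half project with degree one. Over the first half, the monodromy of the $Q$-bundle along a lift of $\eta_i$ is a translate of $\varphi([\eta_i])$. So the solid tori over $\nu(\eta_i)$ project with degree $q$ if $\varphi([\eta_i])\neq0$, and with degree one otherwise.

Since $\tau\notin\fm$, the classes $[\eta_i]$ generate $\hat A(R)$ at $\fm$, and hence $\varphi([\eta_i])\neq0$ for some~$i$. The number $N$ of solid tori of degree $q$ therefore satisfies
\begin{equation}\label{equation:count}
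d/q\leq N\leq rd/q.
\end{equation}
By naturality, $\tilde Y$ is the pullback of $\tilde Y_R$ under the double of the degree one map of Lemma~\ref{lemma:satellite}. So $\tilde Y$ is obtained from $\tilde Y_R$ by replacing each solid torus of degree $c\in\{1,q\}$ with the $c$-fold cyclic cover $E^c$ of $E_{kJ}$. Over the second half the orientation of $E^c$ is reversed.

\emph{Step 3: a filling of $\tilde Y$.} The manifold $E^c$ is the exterior of the branch curve in the homology sphere $\Sigma_c(kJ)$. For $c=1$, fill this homology sphere with~$B^4$. For $c=q$, fill it with the boundary connected sum of $k$ copies of the manifold in Theorem~\ref{theorem:D}. In either case attach a $0$-framed $2$-handle along the branch curve. This gives a spin manifold $U^c$ whose boundary is the union of $E^c$ and a solid torus, and
\begin{equation}\label{equation:blocks}
e(\pm U^1)=1,\qquad e(U^q)=1-k(q-3),\qquad e(-U^q)=1+k(39q+3).
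\end{equation}
The meridian of this solid torus is a lift of the longitude of $kJ$. So we may glue a copy of $U^c$ to $U_0$ along each solid torus of degree $c$ from Step~2, using $-U^1$ over the second half. The result is a $4$-manifold $U$ with $\d U=\tilde Y$.

We check the spin structures. On the exterior of a link in a homology sphere, the restricted spin structure is the only one which is bounding on every meridian. In $E_{L_k}$ the meridian of $\eta_i$ is a longitude of $kJ$, which bounds a Seifert surface. The meridian of $kJ$ is a longitude of $\eta_i$, which bounds a disk in $S^3\setminus\nu(\eta)$. Hence the spin structure of $E_{L_k}$ agrees with that of $E_R$ outside $\nu(\eta)$, and it is the standard one on each~$E_{kJ}$. A connected cover of odd degree of the bounding spin circle is again bounding. So the pulled back spin structure on $E^c$ is the one restricted from $\Sigma_c(kJ)$, which is also the one induced by~$U^c$. A spin structure on a solid torus is determined by its restriction to the boundary, so the spin structures of $U_0$ and the $U^c$ fit together. Each $E^c$ is attached along a single torus, so the resulting spin structure on $\tilde Y$ is the pulled back one.

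Finally, put $C_0=\frac94C_1+8r$. Lemma~\ref{lemma:gluing} and \eqref{equation:blocks} give
\[e(U)\leq C_0d-Nk(q-3)\qquad\text{and}\qquad e(-U)\leq C_0d+Nk(39q+3).\]
Since $q\geq5$, the lemma follows from \eqref{equation:count}.
\end{proof}

Let $X$ be the exterior of a smooth concordance between $m$-component links. A \emph{piece} of $\d X$ of \emph{weight} $k$ and \emph{sign} $\epsilon=\pm1$ is a codimension zero submanifold identified with $\epsilon E_{L_k}$, compatibly with the orientations, the spin structures and the homomorphisms to~$\Z^m$. For example, if $L_k$ is an end of the concordance, then its exterior is a piece.

\begin{theorem}\label{theorem:obstruction}
For each admissible $\fm$ there is an integer $C\geq1$, depending only on $R$, $\eta$ and $\fm$, with the following property. Let $F_1,\ldots,F_p$ be disjoint pieces of $\d X$, with weights $k_j$ and signs $\epsilon_j$, and let $\d_+X$ be the closure of their complement in~$\d X$. Suppose that the map
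\begin{equation}\label{equation:map}
\bigoplus_j H_1(F_j,\d F_j;\Lambda)\to H_1(X,\d_+X;\Lambda)
\end{equation}
is nonzero at~$\fm$. Then there is a nonempty set $S\subset\{1,\ldots,p\}$ such that, for both signs~$\epsilon$,
\begin{equation}\label{equation:balance}
\sum_{j\in S,\ \epsilon_j=\epsilon}k_j\ \leq\ C\Bigl(|S|+\sum_{j\in S,\ \epsilon_j=-\epsilon}k_j\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
Let $M=H_1(X,\d_+X;\Lambda)$, and let $B\subset M$ be the image of \eqref{equation:map}. By the Krull intersection theorem, there is a least $u\geq1$ such that $B\not\subset\fm^uM$. Let $\varphi\colon M\to Q=M/\fm^uM$ be the projection. The order of $Q$ is a power of the characteristic $q$ of $\Lambda/\fm$. Moreover $\varphi(B)\neq0$ and $\fm\varphi(B)=0$.

Let $\varphi_j$ be the composition of $\varphi$ with the $j$th summand of \eqref{equation:map}, and let $S=\{j\mid\varphi_j\neq0\}$. Enlarge $\d_+X$ by adding the pieces $F_j$ with $j\notin S$. By the exact sequence of a triple, $\varphi$ descends to the new module $H_1(X,\d_+X;\Lambda)$. We may thus assume that $S=\{1,\ldots,p\}$.

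Let $Z=X\cup_{\d_+X}-X$. We view $Z$ as a part of $\d(X\times[0,1])$, so that it is a spin $4$-manifold over $T^m$ with
\[\d Z=\bigsqcup_j\epsilon_jY_{L_{k_j}}.\]
By excision, $H_*(Z,-X)=H_*(X,\d_+X)$. With coefficients in $\F_q$, duality gives $H_2(X,\d_+X)\cong H^2(X,\bigsqcup_j F_j)$. Also, $X$ and each $F_j$ have the homology of an $m$-component link exterior. Hence
\begin{equation}\label{equation:small}
\dim H_2(Z;\F_q)\leq2(m-1)+mp\leq3mp,\qquad\dim H_1(Y_{L_{k_j}};\F_q)\leq2m.
\end{equation}

Choose $n$ as in Lemma~\ref{lemma:filling}; there are arbitrarily large such~$n$. Put $d=4|Q|n^m$. Regard $\varphi$ as defined on $H_1(Z,-X;\Lambda)$, and let $\tilde Z$ be the disjoint union of four copies of $Z[n,\varphi]$. Then $\d\tilde Z=\bigsqcup_j\epsilon_j\tilde Y_j$, where $\tilde Y_j$ consists of four copies of $Y_{L_{k_j}}[n,\varphi_j]$. Let $U_j$ be the filling of $\tilde Y_j$ from Lemma~\ref{lemma:filling}, and form the closed spin $4$-manifold
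\[W=-\tilde Z\cup\bigsqcup_j\epsilon_jU_j.\]
By Theorem~\ref{theorem:furuta} and Lemma~\ref{lemma:gluing},
\[0\leq e(\epsilon W)\leq\tfrac94b_2(\tilde Z)+3\sum_jb_1(\tilde Y_j)+\sum_je(\epsilon\epsilon_jU_j).\]
Divide by $d$ and let $n\to\infty$. Lemmas~\ref{lemma:betti} and~\ref{lemma:filling}, together with \eqref{equation:small}, give
\[0\leq(13m+C_0)p-\tfrac25\sum_{\epsilon_j=\epsilon}k_j+40r\sum_{\epsilon_j=-\epsilon}k_j.\]
Any integer $C\geq\frac52(13m+C_0+40r)$ has the required property.
\end{proof}

\section{Spin fillings of branched covers}\label{section:fillings}

\subsection{A surgery diagram for $\Sigma_q(D)$}\label{section:diagram}

Let $T$ be the right-handed trefoil, and let $P\sqcup\zeta$ be a Whitehead link. The knot $D$ is the satellite of $P$ along $\zeta$ with companion~$T$. For either sign of the clasp $D$ has Alexander polynomial one, so all its cyclic branched covers are homology spheres.

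Let $q\geq3$. Since $P$ is unknotted, $\Sigma_q(P)=S^3$. The components of a Whitehead link can be interchanged, so $\zeta$ is a Whitehead curve in the solid torus~$E_P$. Its preimage in $\Sigma_q(P)$ is therefore a closed chain of unknots $c_1,\ldots,c_q$, indexed modulo $q$, in which each $c_i$ clasps $c_{i-1}$ and $c_{i+1}$. Any set of pairwise non-adjacent $c_i$ is an unlink. Orient the $c_i$ as lifts of~$\zeta$. Then $\lk(c_i,c_{i+1})$ is $\pm1$, is independent of $i$, and changes sign when the Whitehead link is mirrored. We choose the clasp so that $\lk(c_i,c_{i+1})=1$.

Let $u_i$ be a small meridian of $c_i$ with the knot $T$ tied in it. Let $X_q$ be obtained from $B^4$ by attaching $2$-handles along all the $c_i$ with framing $-2$, and along all the $u_i$ with framing~$0$.

\begin{lemma}\label{lemma:diagram}
We have $\d X_q=\Sigma_q(D)$, $b_2(X_q)=2q$ and $\sigma(X_q)=0$.
\end{lemma}
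\begin{proof}
Let $c_i'$ be the lift next to $c_i$ of the $0$-framed longitude $\zeta'$ of~$\zeta$. Then $\sum_j\lk(c_i',c_j)=\lk(\zeta',\zeta)=0$, so $\lk(c_i',c_i)=-2$. The manifold $\Sigma_q(D)$ is obtained from $S^3$ by replacing each $\nu(c_i)$ with $E_T$. The meridian of $T$ is glued to $c_i'$, and the longitude of $T$ to the meridian of~$c_i$.

Surgery on $u_i$ forms a connected sum with $S^3_0(T)$, and turns $c_i$ into its connected sum with a meridian $\mu\subset S^3_0(T)$ of~$T$. Integral surgery on a connected sum of two knots glues their exteriors together, matching meridians and framing curves. The exterior of $\mu$ in $S^3_0(T)$ is $E_T$, with the roles of meridian and longitude exchanged. So surgery on $u_i$ and $c_i$ performs the replacement above. This proves the first claim.

The intersection form of $X_q$ is unimodular of rank $2q$, and it vanishes on the span of the $q$ classes~$u_i$. So its signature is zero.
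\end{proof}

\subsection{Nuclei}

The \emph{nucleus} $N(2)$ of Gompf \cite{Gom91} is obtained from $B^4$ by attaching $2$-handles along $T$ with framing $0$ and along a meridian of $T$ with framing~$-2$. It contains the $0$-trace $X_0(T)$ of~$T$. Recall that the $K3$ surface is spin, with $b_2=22$ and signature~$-16$.

\begin{theorem}[Gompf--Mrowka \cite{GM93}; see also \cite{GS99}]\label{theorem:nuclei}
The $K3$ surface contains three pairwise disjoint copies of $N(2)$.
\end{theorem}

\begin{lemma}\label{lemma:embedding}
If $q\geq3$ is odd, then $X_q$ embeds in the boundary connected sum of $q$ copies of $N(2)$ and $(q+1)/2$ punctured copies of $S^2\times S^2$.
\end{lemma}
\begin{proof}
Let $b=(q+1)/2$ be the number of odd indices in $\{1,\ldots,q\}$. Let $X'$ be defined like $X_q$, except that for odd $i$ the curve $u_i$ is an unknotted meridian. Add $b$ split $0$-framed trefoils to the diagram of $X'$, and slide each odd $u_i$ over one of them. If we then omit the added handles, we get the diagram of~$X_q$. Thus $X_q$ embeds in the boundary connected sum of $X'$ and $b$ copies of $X_0(T)\subset N(2)$.

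We now simplify $X'$. For odd $i$, sliding over the $0$-framed meridian $u_i$ unlinks $c_i$ from all the other components, without changing the framed link that they form. This splits off a Hopf link with framings $-2$ and $0$, which represents a punctured $S^2\times S^2$. The curves $c_2,c_4,\ldots,c_{q-1}$ which remain are pairwise non-adjacent, so they form an unlink. Each of them, together with its $u_i$, is a diagram of~$N(2)$. Hence $X'$ is the boundary connected sum of $q-b$ nuclei and $b$ punctured copies of $S^2\times S^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:D}}

Let $G$ be the connected sum of $q$ copies of the $K3$ surface and $3(q+1)/2$ copies of $S^2\times S^2$. It is spin, with $b_2(G)=25q+3$ and $\sigma(G)=-16q$. By Theorem~\ref{theorem:nuclei} it contains $3q$ disjoint nuclei in its $K3$ summands. By Lemma~\ref{lemma:embedding}, $X_q\natural X_q\natural X_q$ embeds in~$G$. Its boundary is the homology sphere
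\[\Sigma_q(D)\#\Sigma_q(D)\#\Sigma_q(D)=\Sigma_q(J).\]
The closure of its complement is therefore a spin manifold with boundary $-\Sigma_q(J)$, with $b_2=(25q+3)-6q=19q+3$ and with signature $-16q$. Reversing the orientation completes the proof.\qed

\section{Proofs of Theorems~\ref{theorem:A}, \ref{theorem:B} and~\ref{theorem:C}}\label{section:proofs}

We first record a realization lemma. Results of this kind are classical \cite{Lev67,Nak78}, but we include a proof because we need to control the components.

\begin{lemma}\label{lemma:realization}
Let $L$ be a link and let $g\in\Lambda$ satisfy $g(\one)=1$. Then $L$ is smoothly concordant to a link $L'$ with $\Delta_{L'}\doteq g\bar g\Delta_L$. If $L$ has two components and $(t_1-1)(t_2-1)$ divides $g-1$, then $L'$ can be chosen to have the same components as~$L$.
\end{lemma}
\begin{proof}
Let $\gamma\sqcup\gamma'$ be a Hopf link split from~$L$. In $H_1(E_L\setminus\gamma;\Lambda)=A(L)\oplus\Lambda$, the curve $\gamma'$ represents $(0,1)$. Choose a cylinder which meets $\gamma$, the $i$th component of $L$, and $\gamma'$ in one vertical string each, and which misses the other components. Let $x_0$ and $x_1$ be the meridians of the first two strings. Replace the string of $\gamma'$ by the arc $\beta_w$ of Section~\ref{section:links}, with $w=[x_0^{\pm1},x_1]$. This adds a signed monomial times $t_i-1$ to the second coordinate of~$[\gamma']$. The sign and the monomial are arbitrary, since the cylinder can be a neighborhood of any tree joining the three curves.

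As $g-1$ is a sum of such terms, finitely many moves in disjoint cylinders give $[\gamma']=(0,g)$. The moves are undone by deleting $L$, so $\gamma\sqcup\gamma'$ is still a Hopf link in~$S^3$. Both curves are null-homotopic in~$E_L$.

Attach to $S^3\times[0,1]$ a $1$-handle with dotted circle $\gamma$ and a $0$-framed $2$-handle along~$\gamma'$. These handles cancel, so $L\times[0,1]$ is a concordance from $L$ to a link~$L'$. The exterior $E_{L'}$ is the result of $0$-surgery on $\gamma\sqcup\gamma'\subset E_L$. The trace of this surgery is homotopy equivalent to $E_L\vee S^2\vee S^2$, and the intersection form over $\Lambda$ on the two spheres is
\[\Psi=\begin{pmatrix}0&g\\ \bar g&*\end{pmatrix}.\]
The retraction of the trace to $E_L$ restricts to a degree one map $E_{L'}\to E_L$, which is split surjective on homology with coefficients in $\Lambda$ \cite[Lemma~2.2]{Wal99}. The exact sequence of the trace relative to $E_{L'}$ then gives $A(L')\cong A(L)\oplus\operatorname{Coker}\Psi$. Hence $\Delta_{L'}\doteq g\bar g\Delta_L$.

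For the last statement, use cylinders meeting both components of $L$, and the words $w=[[x_0^{\pm1},x_1],x_2]$. These moves add arbitrary signed monomials times $(t_1-1)(t_2-1)$, and they are undone by deleting either component. The surgery then has no effect on the other component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
Let $L_k$ be as in Definition~\ref{definition:links}. It satisfies (1) by Lemma~\ref{lemma:satellite}. For each knot-like factor $\lambda$ of $\Delta_R$, choose an admissible ideal $\fm_\lambda$ containing~$\lambda$. Let $C\geq1$ be an integer for which Theorem~\ref{theorem:obstruction} holds for all the ideals $\fm_\lambda$ and $\bar\fm_\lambda$. We show that $L=L_k$ satisfies (2) whenever $k>C$.

Let $X$ be the exterior of a smooth concordance from $L$ to a link~$L'$. We claim that
\begin{equation}\label{equation:lengths}
\ell_\lambda(TA(L))\leq\ell_\lambda(TA(L'))
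\end{equation}
for every irreducible factor $\lambda$ of $\Delta_L\doteq\Delta_R$. If $\lambda$ is not knot-like, then $A(L)\cong A(L')$ at $\lambda$ by Lemma~\ref{lemma:torsion}.

Suppose that $\lambda$ is knot-like. Apply Theorem~\ref{theorem:obstruction} to the single piece~$E_L$. Inequality \eqref{equation:balance} would say that $k\leq C$, so the map \eqref{equation:map} vanishes at $\fm_\lambda$ and at~$\bar\fm_\lambda$. Localizing further, we see that
\[\rho\colon A(L)\to H_1(X,E_{L'};\Lambda)\]
vanishes at $\lambda$ and at~$\bar\lambda$. By Lemma~\ref{lemma:duality}, the vanishing at $\bar\lambda$ implies that $\iota\colon A(L)\to H_1(X;\Lambda)$ is injective at~$\lambda$. The vanishing at $\lambda$ implies that, at $\lambda$, the image of $\iota$ lies in the image of $A(L')\to H_1(X;\Lambda)$. The latter map has torsion kernel by Lemma~\ref{lemma:torsion}, so every preimage of a torsion element is torsion. Thus, at $\lambda$, the module $TA(L)$ embeds in a quotient of $TA(L')$. This proves \eqref{equation:lengths}.

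It follows that $\Delta_{L'}=h\Delta_R$ for some $h\in\Lambda$. By Theorem~\ref{theorem:FM}, $hf_2\bar f_2\doteq f_1\bar f_1$. So $h(\one)=\pm1$, conjugate irreducibles occur in $h$ with equal multiplicities, and self-conjugate irreducibles occur with even multiplicity. Hence $h\doteq g\bar g$ with $g(\one)=\pm1$. Conversely, all the polynomials $g\bar g\Delta_R$ occur by Lemma~\ref{lemma:realization}. This proves~(2).

Finally, assume that $\Delta_R$ has a knot-like factor~$\lambda$. Let $X$ be the exterior of a smooth concordance from $L_k$ to $L_l$, where $k,l>C$. The two ends are pieces of opposite signs, and $\d_+X$ is a union of thickened tori. At $\lambda$ we have $H_1(X,\d_+X;\Lambda)=H_1(X;\Lambda)$, and we have just seen that the nonzero module $A(L_k)$ injects into it. So \eqref{equation:map} is nonzero at~$\fm_\lambda$. Since $k,l>C$, the set $S$ in Theorem~\ref{theorem:obstruction} cannot be a singleton. Therefore $k\leq C(2+l)$. This shows that the links $L_k$ with $k=(4C)^i$, $i\geq1$, are pairwise smoothly non-concordant.
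\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
After multiplying $f$ by a unit, we have $f(s,1)=f(1,t)=1$. Then $(s-1)(t-1)$ divides $f-1$. By Lemma~\ref{lemma:realization}, the Hopf link is smoothly concordant to a link $R$ with unknotted components and $\Delta_R\doteq f\bar f$. Since $f$ is a non-unit with $f(1,1)=1$, Theorem~\ref{theorem:B} applied to $R$ gives infinitely many links with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:C}]
By Lemma~\ref{lemma:realization} there is a slice knot $R$ with $\Delta_R\doteq\lambda\bar\lambda$. Choose an admissible $\fm$ containing $\lambda$, and let $C$ be a constant for which Theorem~\ref{theorem:obstruction} holds for $\fm$ and~$\bar\fm$. Let $K_i=L_k$ with $k=(4C)^i$. These knots are topologically slice and have Alexander polynomial~$\lambda\bar\lambda$.

Suppose that a nontrivial linear combination $K$ of the $K_i$ is smoothly concordant to a knot $K'$ with $\Delta_{K'}$ prime to $\lambda$, and hence also to~$\bar\lambda$. Let $X$ be the concordance exterior. Write $K$ as a connected sum of $p\geq1$ knots of the form $\pm K_i$, where no $K_i$ occurs with both signs. The exteriors of the summands are disjoint pieces $F_1,\ldots,F_p\subset E_K$. Their complement in $E_K$ is the product of a planar surface and a meridian, so its homology is annihilated by $t-1$. Thus, at $\lambda$ and at $\bar\lambda$, we have
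\[A(K)=\bigoplus_jH_1(F_j;\Lambda),\qquad A(K')=0,\qquad H_1(X,E_{K'};\Lambda)=H_1(X;\Lambda).\]

Each $H_1(F_j;\Lambda)$ has the same length $\ell>0$ at $\lambda$ and at~$\bar\lambda$. Let $B$ be the image of $A(K)$ in $H_1(X;\Lambda)$. Lemma~\ref{lemma:duality} gives $\ell_\lambda(B)+\ell_{\bar\lambda}(B)=p\ell$. Exchanging $\lambda$ with $\bar\lambda$ and $\fm$ with $\bar\fm$ if necessary, we may assume that $\ell_\lambda(B)\geq p\ell/2$.

Let $I\subset\{1,\ldots,p\}$ be any set with $|I|>p/2$, and let $\d_+X$ be the closure of the complement of the pieces $F_j$ with $j\in I$. At $\lambda$, the module $H_1(X,\d_+X;\Lambda)$ is the quotient of $H_1(X;\Lambda)$ by the images of the $H_1(F_j;\Lambda)$ with $j\notin I$. These images span a submodule of length less than $p\ell/2$, which cannot be all of~$B$. So the map \eqref{equation:map} for the pieces indexed by $I$ is nonzero at $\lambda$, and hence at~$\fm$. By Theorem~\ref{theorem:obstruction}, $I$ contains a nonempty subset $S$ satisfying \eqref{equation:balance}. Since all the weights exceed $C$, the set $S$ contains pieces of both signs.

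Consequently, the pieces of one sign cannot make up more than half of the total, and there are exactly $p/2$ of each sign. Choose a piece of least weight $k$, and let $I$ consist of this piece and all the pieces of the opposite sign. The latter have weight at least~$4Ck$. The set $S$ consists of the chosen piece and $v\geq1$ others, so \eqref{equation:balance} gives
\[4Ckv\leq C(v+1+k)\leq3Ckv.\]
This contradiction completes the proof.
\end{proof}

\end{document}
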